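# Inverse scattering with part of the fixed-energy partial waves: potentials without spherical symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $q$ be a real, compactly supported potential on $\mathbb R^3$, not assumed radial. At one fixed energy we record the far fields produced by incident partial waves whose angular momenta $\ell$ lie in a set $\mathcal L$. We prove:

**Theorem.** *(a) In the class of bounded potentials that are entire in the angular variables, and in the class of bounded axially symmetric potentials, these data determine every potential if and only if $\sum_{\ell\in\mathcal L,\,\ell\ne0}1/\ell=\infty$. In the first class one incident wave for each $\ell$ is enough.*

*(b) For any infinite $\mathcal L$, the data determine a generic potential among all real compactly supported potentials. They also determine every potential whose support has a polyhedral vertex, carrying a jump, as its unique farthest point.*

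Plane waves incident along a single great circle likewise determine every potential in the first class, and a generic potential.

## 1. Introduction

This paper proves uniqueness theorems for inverse scattering at a fixed energy when only a thin family of incident waves is used and the potential is not spherically symmetric.

Ramm [R2] asked which part of the fixed-energy data identifies a potential. He proved that a compactly supported radial potential is determined by the phase shifts $\delta_\ell$, $\ell\in\mathcal L$, under the Müntz condition
$$\sum_{\ell\in\mathcal L,\ \ell\neq0}\frac1\ell=\infty. \tag{1.1}$$
Horváth [H] proved that (1.1) is necessary in some classes of radial potentials. Related results are in [Lo], [DN], [G]. All of this work rests on separation of variables.

Without symmetry, the classical theorem (Theorem 1.1 below) needs all incident directions, or a set from which they follow by analytic continuation. These data depend on four variables, while $q$ depends on three. A three-variable subset is obtained by restricting the incident directions to a great circle, as in diffraction tomography with one rotation axis. Approximate reconstruction from non-overdetermined fixed-energy data is studied in [N2].

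For sound-soft obstacles, infinitely many incident directions suffice by Schiffer's theorem [CK]. For penetrable media, one plane wave does not suffice [DFL], [WY], and the results with finitely many measurements in [AS] assume a finite-dimensional unknown. We know of no earlier uniqueness theorem for non-separable potentials from a sparse set of partial waves or from a great circle of directions.

The difficulty is that a non-radial potential couples the angular momenta. A wave with large $\ell$ is exponentially small inside the scatterer, where it is swamped by the low angular momenta created in the outer layers. So there is in general no holomorphic function of $\ell$ to work with. Nor can complex geometrical optics solutions be assembled from the given waves.

We use the following standard facts. The energy is $1$, $B_a=\{|x|<a\}$, and $Q$ is the set of real, compactly supported functions in $L^2(\mathbb R^3)$. Put $L_q=-\Delta-1+q$. Solutions are understood in $H^2_{\rm loc}$.

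* For $f\in L^2(B_R)$ the equation $L_q\psi=f$ has a unique outgoing solution $\psi=R_qf$. One has $\sup_{B_R}|R_qf|\le C\|f\|_2$ and $\int gR_qf=\int fR_qg$.
* An outgoing solution with zero far field vanishes outside any ball containing the supports of $q$ and $f$ (Rellich's lemma).
* A solution of $L_qu=0$ in a ball that vanishes to infinite order at a point is zero [JK].

An *incident wave* is a solution $h$ of $L_0h=0$ in $\mathbb R^3$. Its total field and its far field are
$$u_h=h-R_q(qh),\qquad A_q[h](\theta)=-\frac1{4\pi}\int e^{-i\theta\cdot x}q\,u_h\,dx,\quad\theta\in S^2 .$$
If $\tilde u$ denotes total fields for a second potential $\tilde q$, then
$$A_q[h](\theta)-A_{\tilde q}[h](\theta)=\frac1{4\pi}\int(\tilde q-q)\,u_h\,\tilde u_e\,dx,\qquad e=e^{-i\theta\cdot x}. \tag{1.2}$$

**Theorem 1.1** ([R1]; see also [N1], [SU]). *The far fields of all plane waves determine $q\in Q$.*

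Our proofs have three main steps.

*Step 1.* For potentials entire in the angles, we write the scattered part of one wave of angular momentum $\ell$ as a Laplace transform in $\ell$, up to an error of arbitrarily high exponential order. The kernel does not depend on $\ell$. It is a non-radial counterpart of the transformation kernel of [R2].

*Step 2.* Condition (1.1) forces the kernels of two potentials with equal data to agree outside the scatterer. We propagate this equality inwards by a Cauchy–Kovalevskaya argument. Similar arguments are used for hyperbolic inverse problems in [Ro], [RS].

*Step 3.* For rougher potentials we make use of the coupling itself. Since $q$ is real, the complex conjugate of a total field is again a solution, so every scattered wave supplies a new illumination. This gives a simple criterion for uniqueness. We verify it for generic potentials and, with the corner method of [BPS], [EH], for potentials with a vertex.

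Section 2 states the results and Section 3 contains the proofs. We do not prove that (1.1) suffices for *every* $q\in Q$; see Section 3.10.

## 2. Statement of the basic results

A family $E$ of incident waves *determines $q$ in a class* $\mathcal C$ if the only $\tilde q\in\mathcal C$ with $A_{\tilde q}[h]=A_q[h]$ for all $h\in E$ is $q$.

Write $r=|x|$, $w=x_1+ix_2=\rho e^{i\phi}$, and $n_\nu(r)={}_0F_1(\nu+\frac32;-r^2/4)$. The incident waves
$$h^s_\ell=w^\ell n_\ell(r),\qquad h^c_\ell=w^\ell\,{}_0F_1(\ell+1;-\rho^2/4)$$
are constant multiples of $j_\ell(r)Y_{\ell\ell}$ and $J_\ell(\rho)e^{i\ell\phi}$. Let $E_{\mathcal L}$ be the real span of the real and imaginary parts of all $j_\ell(r)Y_{\ell m}$ with $\ell\in\mathcal L$.

Let $\Sigma=\{\omega\in\mathbb C^3:\omega\cdot\omega=1\}$. We consider two classes.

* $\mathcal A$ consists of the $q\in Q$ for which $q(r\omega)$ extends to a Borel function on $(0,\infty)\times\Sigma$ that is holomorphic in $\omega$ and bounded for $\omega$ in compact sets, uniformly in $r$.
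* $\mathcal B$ consists of the bounded $q\in Q$ that are invariant under rotations about the $x_3$-axis.

The class $\mathcal A$ requires neither symmetry nor radial regularity. It contains all finite multipole expansions with bounded radial coefficients, so it is dense in $L^2(B_a)$.

**Theorem 2.1.**

*(i) If (1.1) holds, the waves $h^s_\ell$, $\ell\in\mathcal L$, determine every $q\in\mathcal A$ in $\mathcal A$. So do the waves $h_\ell^c$, $\ell\in\mathcal L$.*

*(ii) If (1.1) holds, $E_{\mathcal L}$ determines every $q\in\mathcal B$ in $\mathcal B$.*

*(iii) If (1.1) fails, there are two different bounded radial potentials in $Q$ with the same far fields for all $h\in E_{\mathcal L}$.*

The $h^c_\ell$ are multiples of the Fourier coefficients of the plane waves with directions on the equator. Far fields are analytic in the incident direction. Hence any infinite set of directions on a great circle determines every $q\in\mathcal A$ in $\mathcal A$.

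For most potentials far less than (1.1) is needed.

**Theorem 2.2.** *Let $E$ be any infinite-dimensional real vector space of real incident waves, and let $a>0$.*

*(i) There is a real $q_0\in C^\infty(\mathbb R^3)$, supported in $\overline B_a$, with the following property. For every real $\varepsilon\neq0$ and every $q_1\in Q$ supported in $B_a$, the family $E$ determines $q_1+\varepsilon q_0$ in $Q$.*

*(ii) The potentials that $E$ determines in $Q$ contain a dense $G_\delta$ subset of real $L^2(B_a)$. The same holds in the Fréchet space of real smooth functions supported in $\overline B_a$.*

For example, $E$ may be spanned by one real partial wave for each $\ell$ in an arbitrarily sparse infinite set. It may also be spanned by the waves $\cos(\alpha\cdot x)$ with $\alpha$ on a great circle. Thus this non-overdetermined problem is uniquely solvable for generic potentials of any size. It is uniquely solvable for all potentials in $B_a$ once a fixed, arbitrarily weak, smooth scatterer is added. Generic uniqueness for multi-frequency problems was obtained by a different method in [St].

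The last result gives an explicit class.

**Theorem 2.3.** *Let $q\in Q$, and suppose that $|x|$ attains its maximum over $\operatorname{supp}q$ at a single point $x_0$. Suppose that $q=\varphi\,1_{x_0+\mathcal K}$ near $x_0$, where $\mathcal K$ is a closed convex polyhedral cone with nonempty interior, $\varphi$ is continuous, and $\varphi(x_0)\neq0$. Then $E_{\mathcal L}$ determines $q$ in $Q$ for every infinite $\mathcal L$.*

## 3. Proofs

### 3.1. A local Müntz lemma

The following is a crude form of the bounded moments theorem of [MR].

**Lemma 3.1.** *Let $\Lambda$ be a set of positive integers with $\sum_\Lambda1/\lambda=\infty$, let $f\in C[0,T]$, and let $4<b\le T$. If $\int_0^Tf(s)e^{-\lambda s}ds=O(e^{-b\lambda})$ for $\lambda\in\Lambda$, then $f=0$ on $[0,b/2-2]$.*

*Proof.* Fix $0<\gamma<b/2-2$. For large $N$ choose a finite set $\Lambda_N\subset\Lambda\cap[N,\infty)$ with $\gamma-1/N\le\sum_{\Lambda_N}1/\lambda\le\gamma$.

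Let $\mu_N$ be the convolution of the probability densities $\lambda e^{-\lambda s}1_{s>0}$, $\lambda\in\Lambda_N$. Its mean tends to $\gamma$ and its variance is at most $\gamma/N$. Hence $\int_0^Tf\mu_N\to f(\gamma)$.

By partial fractions, for $s>0$,
$$\mu_N(s)=\sum_{\lambda\in\Lambda_N}c_\lambda e^{-\lambda s},\qquad c_\lambda=\lambda\prod_{\lambda'\in\Lambda_N\setminus\{\lambda\}}(1-\lambda/\lambda')^{-1}.$$
The factors with $\lambda'\ge2\lambda$ contribute at most $e^{2\gamma\lambda}$. The others contribute, in modulus, at most $(2\lambda)^{2\lambda-2}/((\lambda-1)!)^2\le(2e)^{2\lambda}$. Thus $|c_\lambda|\le e^{(2\gamma+4)\lambda}$, and
$$\Big|\int_0^Tf\mu_N\Big|\le C\sum_{\lambda\ge N}e^{(2\gamma+4-b)\lambda}\to0.\qquad\square$$

### 3.2. The transformation kernel

Let $q\in\mathcal A$ vanish for $r\ge a$, and put $t_a=\log a$. Off the axis $w=0$ we use the coordinates
$$t=\log r,\qquad y=(\xi,\eta)=(w,x_3)/r .$$
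The map $\omega\mapsto(\omega_1+i\omega_2,\omega_3)$ identifies $\Sigma\cap\{\omega_1+i\omega_2\ne0\}$ with $\mathcal Y=(\mathbb C\setminus\{0\})\times\mathbb C$. The real sphere is maximally totally real in $\Sigma$. So a holomorphic function on $\mathcal Y$ that vanishes on an open piece of the real sphere is zero.

Put $W(t,y)=r^2q$, extended holomorphically in $y$, and $D=\xi\partial_\xi+\eta\partial_\eta$. On functions holomorphic in $y$ one has $\Delta_{S^2}=\partial_\eta^2-D^2-D$, as one sees by applying $\Delta$ to the monomials $w^ix_3^j$. Hence, with $\lambda=2\ell+1$,
$$-r^2w^{-\ell}L_q\,w^\ell=(\partial_t+D+\lambda)(\partial_t-D)-\mathcal P,\qquad \mathcal P=W-e^{2t}-\partial_\eta^2 . \tag{3.1}$$

Let $h_\ell$ denote either of the families $h^s_\ell$, $h^c_\ell$. Termwise use of the beta integral gives
$$h_\ell=w^\ell\Big(1+\int_0^\infty e^{-\lambda s}\kappa\,ds\Big),\qquad \kappa(t,y,s)=2e^{-cs}\sum_{n\ge1}\frac{(-Z)^n(1-e^{-2s})^{n-1}}{n!\,(n-1)!}. \tag{3.2}$$
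Here $(c,Z)=(2,e^{2t}/4)$ for $h^s_\ell$, and $(c,Z)=(1,e^{2t}(1-\eta^2)/4)$ for $h^c_\ell$. The function $\kappa$ is holomorphic in $y$. It is bounded for $(t,y)$ in compact sets, uniformly in $s\geq0$.

We seek $K(t,y,s)$ and $\Phi(t,y,s)$, $s\ge0$, vanishing for $t-s\ge t_a$, such that
$$(\partial_t-D)K=\Phi,\qquad(\partial_t+D+\partial_s)\Phi=\mathcal PK+W\kappa,\qquad\Phi|_{s=0}=W. \tag{3.3}$$
Introduce the characteristic variables $\tau=t-s$, $s$ and $Y=e^{t-2s}y$. In them
$$\partial_t-D=\partial_\tau,\qquad\partial_t+D+\partial_s=\partial_s,\qquad\partial_\eta=e^{\tau-s}\partial_{Y_2}.$$
For $\tau\le t_a$ we understand (3.3) in the integrated form
$$K=-\int_\tau^{t_a}\Phi\,d\tau',\qquad\Phi=W(\tau,e^{-\tau}Y)+\int_0^s(\mathcal PK+W\kappa)\,ds', \tag{3.4}$$
with the other characteristic variables held fixed in each integral.

**Lemma 3.2.** *System (3.4) has a locally bounded solution, holomorphic in $y\in\mathcal Y$. The kernel $K$ is continuous and locally Lipschitz in $t$.*

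*Proof.* Eliminating $\Phi$ gives $K=K_0+\mathcal VK$, where $\mathcal V=-\int_\tau^{t_a}\int_0^s\mathcal P$ and $K_0$ is continuous and holomorphic in $Y$.

Let $t_a-T\le\tau\le t_a$ and $0\le s\le T$, and let $Y_1$ range over a compact subset of $\mathbb C\setminus\{0\}$. Then $e^{2(\tau-s)}\le a^2$. Fix $\gamma>0$ and put $\delta=2eaT$. On the disc $|Y_2|\le\gamma+\delta$ the functions $W-e^{2t}$ and $K_0$ are bounded by some $C$.

Apply Cauchy's estimate $n$ times, shrinking the disc by $\delta/n$ each time. For $|Y_2|\le\gamma$ this gives
$$|\mathcal V^nK_0|\le C\,\frac{T^{2n}}{(n!)^2}\Big(C+\frac{2a^2n^2}{\delta^2}\Big)^n\le C\Big(\frac{Ce^2T^2}{n^2}+\frac12\Big)^n .$$
So $K=\sum_{n\ge0}\mathcal V^nK_0$ converges locally uniformly. Define $\Phi$ by the second equation in (3.4). The first equation then holds and gives the Lipschitz property. $\square$

### 3.3. Representation of the total field

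**Lemma 3.3.** *Fix $T>0$ and a real point $x$ with $|w|>a$. As $\ell\to\infty$,*
$$w^{-\ell}(u_{h_\ell}-h_\ell)(x)=\int_0^Te^{-\lambda s}K(t,y,s)\,ds+O(e^{-\ell T}).$$

*Proof.* Put $M_\ell=\int_0^Te^{-\lambda s}K\,ds$. This function vanishes for $r\ge ae^T$. On compact sets off the axis, $M_\ell$ and $\nabla M_\ell$ are bounded uniformly in $\ell$.

By (3.3) and integration by parts in $s$, we have in the sense of distributions in $t$
$$\big[(\partial_t+D+\lambda)(\partial_t-D)-\mathcal P\big]M_\ell=W-e^{-\lambda T}\Phi|_{s=T}+W\int_0^Te^{-\lambda s}\kappa\,ds .$$
Since $L_qh_\ell=qh_\ell$, formulas (3.1) and (3.2) give, off the axis,
$$L_q(h_\ell+w^\ell M_\ell)=r^{-2}w^\ell\Big(e^{-\lambda T}\Phi|_{s=T}+W\int_T^\infty e^{-\lambda s}\kappa\,ds\Big). \tag{3.5}$$

Let $\epsilon=ae^{-T}$. Let $\chi=\chi(|w|)$ be smooth, equal to $0$ for $|w|\le\epsilon/2$ and to $1$ for $|w|\geq\epsilon$. Then $f_\ell=L_q(h_\ell+\chi w^\ell M_\ell)$ is supported in $\{r\le ae^T\}$ and is a sum of three terms.

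* The first is $\chi$ times (3.5). It is $O((ae^T)^\ell e^{-2\ell T})=O(\epsilon^\ell)$.
* The second is $(1-\chi)qh_\ell=O(\epsilon^\ell)$.
* The third is $-[\Delta,\chi]w^\ell M_\ell=O(\ell\epsilon^\ell)$.

The function $\chi w^\ell M_\ell$ has compact support and bounded Laplacian. Uniqueness of outgoing solutions therefore gives
$$u_{h_\ell}=h_\ell+\chi w^\ell M_\ell-R_qf_\ell .$$
Finally, $R_qf_\ell(x)=O(\ell\epsilon^\ell)$, and $\ell(\epsilon/|w|)^\ell=O(e^{-\ell T})$ because $|w|>a$. $\square$

### 3.4. Proof of Theorem 2.1(i)

Let $q_1,q_2\in\mathcal A$ vanish for $r\ge a$ and have the same far fields for $h_\ell$, $\ell\in\mathcal L$. Put $K=K_1-K_2$, $\Phi=\Phi_1-\Phi_2$ and $V=W_1-W_2$.

By Rellich's lemma and Lemma 3.3, at each real point with $|w|>a$,
$$\int_0^Te^{-\lambda s}K\,ds=O(e^{-\lambda T/2}),\qquad\lambda\in2\mathcal L+1 .$$
By Lemma 3.1, $K=0$ there for $s\le T/4-2$. Since $T$ is arbitrary and $K$ is holomorphic in $y$,
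$$K(t,y,s)=0\qquad\text{for }t\ge t_a,\ y\in\mathcal Y,\ s\ge0. \tag{3.6}$$

Fix $T$ and let $\Gamma=\{(t,s):s\ge0,\ t-s\ge t_a-T\}$. Suppose that $K=0$ on $\Gamma\cap\{t\ge t_0\}$, where $t_a-T<t_0\le t_a$. We show that $t_0$ can be lowered by an amount independent of $t_0$.

The differences satisfy
$$(\partial_t+D+\partial_s)\Phi=\Psi:=\mathcal P_1K+V(K_2+\kappa),\qquad\Phi|_{s=0}=V .$$
For fixed $\tau$ the function $\Phi$ is continuous in $(s,Y)$. So, for all $\tau$ outside a null set, $\Phi=\partial_\tau K$ vanishes on $\Gamma\cap\{t\geq t_0\}$. For these $\tau$, on $\Gamma\cap\{t\le t_0\}$, it equals
$$\Phi^*(t,y,s):=-\int_0^{t_0-t}\Psi(t+\sigma,e^\sigma y,s+\sigma)\,d\sigma. \tag{3.7}$$
Consequently
$$K(t,y,s)=-\int_0^{t_0-t}\Phi^*(t+\sigma,e^{-\sigma}y,s)\,d\sigma,\qquad V(t,y)=\Phi^*(t,y,0)\ \text{ for a.e. }t. \tag{3.8}$$
Both paths of integration stay in $\Gamma$.

Let $\Pi_\gamma=\{|\xi-2|\le\gamma,\ |\eta|\le\gamma\}$. For $y\in\Pi_1$ and $0\le\sigma\le1/16$, the maps $y\mapsto e^{\pm\sigma}y$ move each coordinate by at most $4\sigma$. For $0\le d\le1/16$ and $1/2\le\gamma\le1$ define
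$$|f|_{d,\gamma}=\sup\{|f(t,y,s)|:(t,s)\in\Gamma,\ 0\le t_0-t\le d,\ y\in\Pi_{\gamma-4(t_0-t)}\}.$$
For $\gamma+\delta\le1$, formulas (3.7), (3.8) and Cauchy's estimate give
$$|K|_{d,\gamma}\le\int_0^d|\Phi^*|_{d',\gamma}\,dd',\qquad|\Phi^*|_{d,\gamma}\le C\int_0^d\big(\delta^{-2}|K|_{d',\gamma+\delta}+|\Phi^*|_{d',\gamma}\big)\,dd'.$$
The constant depends only on bounds for $W_1$, $K_2$, $\kappa$ on the compact set $(\Gamma\cap\{t\le t_a\})\times\Pi_1$. In particular it is independent of $t_0$.

Hence $N(d,\gamma)=|\Phi^*|_{d,\gamma}+\delta^{-1}|K|_{d,\gamma}$ satisfies
$$N(d,\gamma)\le\frac{C+1}{\delta}\int_0^dN(d',\gamma+\delta)\,dd'.$$
Take $\delta=1/(2n)$ and iterate $n$ times. This gives
$$|\Phi^*|_{d,1/2}+|K|_{d,1/2}\le C'n\,\big(2e(C+1)d\big)^n .$$
Fix $d\le1/16$ with $2e(C+1)d<1$ and let $n\to\infty$. Then $K$ and $\Phi^*$ vanish on $\Gamma\cap\{t_0-d\le t\le t_0\}$ for $y\in\Pi_{1/4}$, and hence for all $y$. By (3.8), $V=0$ for almost all these $t$.

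Starting from (3.6), finitely many such steps give $V=0$ for a.e. $t>t_a-T$. Since $T$ is arbitrary, $q_1=q_2$. $\square$

### 3.5. Proof of Theorem 2.1(ii)

Let $q_1,q_2\in\mathcal B$ be supported in $\overline B_a$ and have the same far fields on $E_{\mathcal L}$. The operator $\mathcal T_i=q_i-q_iR_{q_i}q_i$ maps an incident wave to $q_i$ times its total field.

Call $R>a$ *admissible* if $L_0$, $L_{q_1}$, $L_{q_2}$ are invertible in $B_R$ with Dirichlet conditions. All but countably many $R$ are admissible. Define $\mathcal T_i^R$ in the same way as $\mathcal T_i$, with the Dirichlet inverse in place of $R_{q_i}$.

Let $Hf$ be the solution of $L_0u=0$ in $B_R$ that equals $-R_0f$ on $\partial B_R$. Then $R_0+H$ is the Dirichlet inverse of $L_0$. The resolvent identity gives
$$\mathcal T_i^R=\mathcal T_i-\mathcal T_i^RH\mathcal T_i=\mathcal T_i-\mathcal T_iH\mathcal T^R_i, \tag{3.9}$$
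and therefore
$$\mathcal T_1^R-\mathcal T_2^R=(1-\mathcal T_1^RH)(\mathcal T_1-\mathcal T_2)(1-H\mathcal T_2^R). \tag{3.10}$$

Let $X$ be the space of axially symmetric functions in $L^2(B_a)$, with the bilinear form $(f,g)=\int fg$. For each integer $m$ the operators above act on the functions $fe^{im\phi}$, and thus on $X$. These actions are symmetric, and they are the same for $m$ and $-m$.

For $j=0,1,2,\dots$ and $\operatorname{Re}m\ge0$ put
$$h_{m,j}=\rho^m\,n_{m+j}(r)\int_0^\pi(x_3+i\rho\cos\psi)^j\sin^{2m}\psi\,d\psi .$$
This is holomorphic in $m$, and $|h_{m,j}|\le Ca^{\operatorname{Re}m+j}$ on $B_a$. For integer $m$, Laplace's integral for Gegenbauer polynomials shows that $h_{m,j}e^{im\phi}$ is a nonzero multiple of $j_{m+j}(r)Y_{m+j,m}$. Set
$$F_{jj'}(m)=a^{-2m-j-j'}\big((\mathcal T_1-\mathcal T_2)h_{m,j},h_{m,j'}\big),$$
and define $F^R_{jj'}(m)$ in the same way from $\mathcal T_i^R$. The hypothesis says that $F_{jj'}(m)=0$ whenever $m+j\in\mathcal L$.

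*Complex $m$.* For $m\geq1$ the Dirichlet problem is given by the form
$$\mathfrak a_m(u)=\int_{B_R}|\nabla u|^2+(m^2\rho^{-2}+q_i-1)|u|^2$$
on axially symmetric $u\in H_0^1(B_R)$ with $u/\rho\in L^2$. The real part of $\bar m\mathfrak a_m/|m|$ is coercive up to a compact term when $\operatorname{Re}m>0$. It is coercive, and at least $\|u\|_2^2$, when $\operatorname{Re}m\ge m_0(R)$.

Thus $F^R_{jj'}$ is meromorphic for $\operatorname{Re}m>0$. For $\operatorname{Re}m\ge m_0$ it is holomorphic and bounded, uniformly in $j,j'$. Laplace inversion gives
$$m^{-2}F^R_{jj'}(m)=\int_0^\infty f(s)e^{-ms}ds,\qquad|f(s)|\le C_Re^{m_0s}, \tag{3.11}$$
where $f$ is continuous and $C_R$ is independent of $j,j'$.

*The operator $H$.* On the unit sphere the integral in $h_{m,j}$ is a polynomial $p(x_3)$ of degree at most $j$, with $p(1)\ge c(m+1)^{-1/2}$. For such polynomials $|p(1)|\le C^{j+1}\|p\|_{L^2(-1/2,1/2)}$. Also $n_{m+j}(R)\ge1/2$ for large $m$. So, after increasing $m_0$,
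$$\|h_{m,j}\|_{L^2(\partial B_R)}\ge c_R(R/C_0)^{m+j}$$
for integers $m\geq m_0$, with an absolute constant $C_0$.

Let $b=\log(R/(C_0a))>4$. Expanding $Hf$ orthogonally on $\partial B_R$, we obtain
$$Hf=\sum_jc_jh_{m,j},\qquad\sum_j|c_j|a^{m+j}\le C_Re^{-bm}\|f\|_X. \tag{3.12}$$

*Decay in $m$.* By (3.9) and (3.12), $|F_{jj'}(m)-F^R_{jj'}(m)|\le C_Re^{-bm}$ for integers $m\geq m_0$. Hence $F^R_{jj'}(m)=O(e^{-bm})$ on $\mathcal L-j$. By Lemma 3.1, the function $f$ in (3.11) vanishes on $[0,b/2-2]$.

Now (3.11) gives $|F_{jj'}^R(m)|\le C_Rm^2e^{-(b/2-2)m}$ for $m\ge m_0+1$, uniformly in $j,j'$. The same bound follows for $F_{jj'}(m)$. Since $R$ can be arbitrarily large,
$$\sup_{j,j'}|F_{jj'}(m)|=O(e^{-Am})\qquad\text{for every }A .$$

*Conclusion.* Fix one admissible $R$ with $b>4$. By (3.10), symmetry and (3.12), $F^R_{jj'}(m)=O(e^{-Am})$ on the integers for every $A$. Lemma 3.1 now gives $f\equiv0$. Hence $F^R_{jj'}$ vanishes for $\operatorname{Re}m>0$.

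It also vanishes at $m=0$. Indeed, functions vanishing near the axis are dense in $H_0^1(B_R)$. So as $m\downarrow0$ the resolvents at a large negative energy increase strongly to the resolvent for $m=0$, by monotone convergence of forms [S]. The limit is compact, so the convergence is in norm. It extends to our energy because $R$ is admissible.

Finally, (3.9) also gives
$$\mathcal T_1-\mathcal T_2=(1+\mathcal T_1H)(\mathcal T^R_1-\mathcal T^R_2)(1+H\mathcal T_2).$$
The range of $H$ lies in the closed span of the $h_{m,j}$. Thus $F_{jj'}(m)=0$ for all $m,j,j'\ge0$, and all far fields coincide. Theorem 1.1 gives $q_1=q_2$. $\square$

### 3.6. Proof of Theorem 2.1(iii)

This is a version of Horváth's result [H] for bounded potentials.

Suppose that (1.1) fails. The functions $e^{\nu s}$, $\nu\in\mathcal L+\frac12$, are then incomplete on every compact interval [CE]. Mollifying an annihilating measure, we get a real nonzero $F\in C_0^\infty(-1,0)$ with $\int Fe^{\nu s}ds=0$ for all these $\nu$.

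Multiply $F$ by a small constant and solve Marchenko's equation
$$k(t,s)=-F(t+s)-\int_t^\infty k(t,u)F(u+s)\,du,\qquad t,s\in\mathbb R,$$
by iteration. The solution is bounded, has compact support in $s$, and vanishes for $s\ge-t$. Put $U(t)=-2\frac d{dt}k(t,t)$. Then $U=0$ for $t\ge0$. Also $U\not\equiv0$, because $k(t,t)=-F(2t)$ to first order in $F$.

By the standard theory [M], the function
$$f_\nu(t)=e^{\nu t}+\int_t^\infty k(t,s)e^{\nu s}ds$$
solves $f''=(\nu^2+U)f$, and it equals $e^{\nu t}$ for $t\ge0$. For $\nu\in\mathcal L+\frac12$, the equation for $k$ gives $\int_{\mathbb R}k(t,s)e^{\nu s}ds=0$. Hence $f_\nu=O(e^{\nu t})$ as $t\to-\infty$.

Next, $k(t,t)=\sum_{n\ge1}(-1)^nI_n(t)$, where $I_1=F(2t)$ and
$$I_n(t)=\int_{\mathbb R_+^{n-1}}F(2t+v_1)F(2t+v_1+v_2)\cdots F(2t+v_{n-2}+v_{n-1})F(2t+v_{n-1})\,dv .$$
We have $|I_n'|\le2n\|F\|_{C^1}^n$. On the support of the integrand, $|v_i+2t|\le i$ for odd $i$, and $v_i\le i$ for even $i$.

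Let $t<-n$. If $n$ is odd, the last factor vanishes. If $n$ is even, the shift $v_i\mapsto v_i-2t$ for odd $i$ removes the dependence on $t$. So $I_n'(t)=0$ for $t<-n$, and $|U(t)|\le Ce^{2t}$ for small $F$.

The potentials $q_1=1_{B_1}$ and $q_2=1_{B_1}+r^{-2}U(\log r)$ are therefore bounded and different. For $\ell\in\mathcal L$ their regular solutions in $B_1$ are $r^\ell Y_{\ell m}$ and $r^{-1/2}f_{\ell+1/2}(\log r)Y_{\ell m}$. These have the same Cauchy data at $r=1$, so the phase shifts $\delta_\ell$ agree. $\square$

### 3.7. A uniqueness criterion from time reversal

**Lemma 3.4.** *Let $E$ be a family of real incident waves and let $q\in Q$. Suppose that $u=0$ is the only real solution of $L_qu=0$ in $\mathbb R^3$ with*
$$\int q\,u\,h\,dx=0\qquad\text{for all }h\in E. \tag{3.13}$$
*Then $E$ determines $q$ in $Q$.*

*Proof.* Let $\tilde q\in Q$ have the same data, and put $p=\tilde q-q$. For $h\in E$ the function $u_h-\tilde u_h$ has compact support, and $L_{\tilde q}(u_h-\tilde u_h)=pu_h$. Hence $\int pu_hv=0$ for every solution $v$ of $L_{\tilde q}v=0$ in $\mathbb R^3$.

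Take $v$ real, and put $f=pv$ and $\psi=R_qf$. By the symmetry of $R_q$,
$$0=\int fu_h=\int(f-q\psi)\,h .$$
Since $f$, $q$ and $h$ are real, the imaginary part of this identity says that $\operatorname{Im}\psi$ satisfies (3.13). Also $L_q\operatorname{Im}\psi=0$. Therefore $\operatorname{Im}\psi=0$.

A real outgoing solution carries no flux, so its far field vanishes. Thus $\psi$ has compact support, and
$$\int p\,u\,v=\int u\,L_q\psi=0$$
for every solution $u$ of $L_qu=0$. By linearity this holds for complex $v$ as well. Formula (1.2) shows that all far fields of $q$ and $\tilde q$ coincide, and Theorem 1.1 applies. $\square$

### 3.8. Proof of Theorem 2.2

Fix $0\le\chi\in C_0^\infty(B_1)$ with $\int\chi=1$, and put $\chi_{y,\delta}(x)=\delta^{-3}\chi((x-y)/\delta)$.

**Lemma 3.5.** *Let $0<b<a$, $n\ge1$ and $\epsilon>0$. There are $h\in E$ and a closed ball $\overline B(y,\delta)\subset B_a$, with $|y|>b$ and $\delta<\epsilon$, such that $h$ has no zero in this ball and*
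$$\sup_{B_b}|h|\le\epsilon,\qquad\|h^{-1}\partial^\beta\chi_{y,\delta}\|_{C^n}\le\epsilon\quad\text{for }|\beta|\le n .$$

*Proof.* Fix $c\in(b,a)$. The norms $\sup_{B_b}|h|$ and $\sup_{B_c}|h|$ are not equivalent on $E$. Otherwise interior estimates would make the unit ball of $E$ precompact. So for any $\Lambda$ there is $h\in E$ with $\sup_{B_b}|h|\le\epsilon$ and $\sup_{B_c}|h|\ge\Lambda$.

Let $N=2n+3$. Let $y$ maximize $(a-|x|)^N|h(x)|$ on $\overline B_a$, and put $d=a-|y|$. Then $d^N|h(y)|\ge(a-c)^N\Lambda$, so $|y|>b$ when $\Lambda$ is large.

On $B(y,d/2)$ we have $|h|\le2^N|h(y)|$. Interior estimates give $|\partial^\gamma h|\le Cd^{-|\gamma|}|h(y)|$ on $B(y,d/4)$ for $|\gamma|\le n$. Take $\delta=\sigma d$, with $\sigma$ small and independent of $\Lambda$, so that $\delta<\epsilon$ and $|h|\ge|h(y)|/2$ on $\overline B(y,\delta)$. Then
$$\|h^{-1}\partial^\beta\chi_{y,\delta}\|_{C^n}\le Cd^{-N}|h(y)|^{-1}\le C'/\Lambda,$$
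with $C'$ independent of $\Lambda$. Take $\Lambda$ large. $\square$

*Proof of (i).* Choose $h_j,y_j,\delta_j$ inductively from Lemma 3.5, with
$$n=j,\qquad\epsilon=2^{-j}\Big(1+\max_{i<j}\sup_{B_a}|h_i|\Big)^{-1},\qquad b=b_j\uparrow a,$$
where $B_{b_j}$ contains the earlier balls. The resulting bounds persist along subsequences. So we may assume that $y_j\to y_*\in\partial B_a$.

Choose multi-indices $\beta_j$ with $|\beta_j|\le j$ in such a way that every multi-index occurs infinitely often. Put
$$g_j=h_j^{-1}\partial^{\beta_j}\chi_{y_j,\delta_j},\qquad q_0=\sum_jg_j .$$
Then $q_0$ is real, smooth and supported in $\overline B_a$.

Let $q=q_1+\varepsilon q_0$. Let $u$ solve $L_qu=0$ in $B_{2a}$ and satisfy (3.13). Near $y_*$ the potential is smooth, and hence so is $u$. We have
$$0=\int\Big(q_1+\varepsilon\sum_{i<j}g_i\Big)uh_j+\varepsilon\int u\,\partial^{\beta_j}\chi_{y_j,\delta_j}+\varepsilon\sum_{i>j}\int g_iuh_j .$$
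For large $j$ the first integrand is supported in $B_{b_j}$, so the first term is $O(2^{-j})$. The last term is $O(2^{-j})$ by the choice of $\epsilon$.

Let $j\to\infty$ through the indices with $\beta_j=\beta$. We obtain $\partial^\beta u(y_*)=0$ for every $\beta$. By unique continuation $u=0$, and Lemma 3.4 applies.

*Proof of (ii).* Let $\mathcal F_N$ be the set of real $q\in L^2(B_a)$ for which some solution of $L_qu=0$ in $B_{2a}$ satisfies (3.13) and
$$\|u\|_{L^2(B_a)}=1,\qquad\|u\|_{L^2(B_{2a})}\le N .$$

This set is closed. Indeed, let $q_n\to q$ in $L^2$, with corresponding solutions $u_n$. Interior estimates and the compact embedding $H^2\subset C$ bound $u_n$ in $H^2(B_{3a/2})$. A subsequence converges uniformly on $\overline B_a$ and weakly in $L^2(B_{2a})$. The limit shows that $q\in\mathcal F_N$.

By the proof of (i), the complement of $\bigcup_N\mathcal F_N$ contains every $q_1+\varepsilon q_0$ with real $q_1\in C_0^\infty(B_a)$ and $\varepsilon\ne0$. It is therefore a dense $G_\delta$ set in both spaces. By unique continuation, each of its elements satisfies the hypothesis of Lemma 3.4. $\square$

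### 3.9. Proof of Theorem 2.3

Suppose that a real solution $u\ne0$ satisfies (3.13) with $E=E_{\mathcal L}$. The potential is bounded near $x_0$. By [CF], there is a nonzero homogeneous harmonic polynomial $P$, of degree $N$ say, with
$$u(x_0+y)=P(y)+o(|y|^N).$$

Since $x_0$ is the farthest point, $x_0\cdot y<0$ for $0\ne y\in\mathcal K$. Since it is the only one, $|x|/|x_0|\le1-2c|x-x_0|$ on $\operatorname{supp}q$ for some $c>0$.

Let $\zeta_0=|x_0|^{-2}(x_0+ix_0')$, where $x_0'\perp x_0$ and $|x_0'|=|x_0|$. Take $\zeta\in\mathbb C^3$ with $\zeta\cdot\zeta=0$, $\zeta\cdot x_0=1$ and $|\zeta-\zeta_0|<c$. Then
$$|\zeta\cdot x|\le1-c|x-x_0|\qquad\text{on }\operatorname{supp}q .$$
For $\ell\in\mathcal L$ the wave $h=n_\ell(r)(\zeta\cdot x)^\ell$ is a complex combination of elements of $E_{\mathcal L}$. Also $n_\ell\to1$ locally uniformly.

Multiply (3.13) by $\ell^{N+3}$, substitute $x=x_0+y/\ell$, and let $\ell\to\infty$ in $\mathcal L$. The region away from $x_0$ contributes an exponentially small amount. Near $x_0$ dominated convergence applies. Since $\varphi(x_0)\neq0$, we get
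$$G(\zeta):=\int_{\mathcal K}P(y)e^{\zeta\cdot y}dy=0 .$$
Splitting $\mathcal K$ into simplicial cones shows that $G$ is rational and homogeneous. It vanishes on an open part of the irreducible cone $\zeta\cdot\zeta=0$. Hence it vanishes at every null $\zeta$ with $\operatorname{Re}\zeta\cdot y<0$ on $\mathcal K\setminus\{0\}$.

For an orthant this is impossible by [BPS]. For general $\mathcal K$ we argue at an edge, as in [EH]. Choose coordinates $y=(y',y_3)$ in which an edge is the positive $y_3$-axis and $\mathcal K$ projects onto the sector $S=\{|\arg y'|\le\vartheta/2\}$, where $0<\vartheta<\pi$. The fibre of $\mathcal K$ over $y'\in S$ is a half-line $y_3\ge\gamma(y')$, with $|\gamma(y')|\le C|y'|$.

Write $P=y_3^jP_0(y')+{}$terms of lower degree in $y_3$, where $P_0\neq0$. Then $P_0$ is harmonic and homogeneous, of degree $d$ say. In polar coordinates,
$$P_0=|y'|^d(\alpha e^{id\psi}+\beta e^{-id\psi}).$$
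Take $\zeta=-(1,\pm i\sqrt{1+\epsilon^2},\epsilon)$, multiply $G(\zeta)=0$ by $\epsilon^{j+1}$, and let $\epsilon\downarrow0$. Dominated convergence gives
$$\int_SP_0(y')e^{-(y_1\pm iy_2)}dy'=0 .$$
Evaluating these two integrals, we find
$$\alpha\sin\vartheta+\beta\sigma=0,\qquad\alpha\sigma+\beta\sin\vartheta=0,\qquad\sigma=\frac{\sin((d+1)\vartheta)}{d+1}.$$
If $d\ge1$, then $|\sigma|<\sin\vartheta$, so $\alpha=\beta=0$. If $d=0$, then $\alpha+\beta=0$. In both cases $P_0=0$, a contradiction. Lemma 3.4 now applies. $\square$

### 3.10. Heuristic picture and an open question

The following explanation is not used in the proofs. The two kinds of results correspond to opposite regimes.

If $q$ is entire in the angles, the conversion of angular momentum $\ell$ into low angular momenta is smaller than any exponential in $\ell$. The data then behave like moments of $q$, and Müntz's condition decides uniqueness. If $q$ is rough at its outer edge, this conversion dominates. The edge then acts as a family of multipole sources, and any infinite family of incident waves excites enough of them.

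Our arguments do not cover all potentials between these regimes. The following question remains open:

*Does $E_{\mathcal L}$ determine every $q\in Q$ in $Q$ whenever (1.1) holds?*
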